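\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\begin{document}

\title{Spatial coherence resonance on diffusive and small-world networks: an exact theory for noise-ignited wave trains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of Hodgkin-Huxley (HH) lattices show that an intermediate noise level selects a spatial frequency, and that a very small fraction $q$ of shortcuts removes the effect. We prove both statements, and make them quantitative, in a kinematic model in which noise ignites sources of periodic waves. We obtain the profile of every line of the structure function, with an error bound that is uniform in the noise level and the observation time. Without shortcuts, the line height has a single maximum at an explicit noise level. With fast shortcuts and short wavelengths, the best height attainable by any noise is proportional to $q^{-1/2}$, and we find the sharp constant for degree-preserving and for Watts-Strogatz rewiring. The line disappears once $q\lambda^2$ is large, where $\lambda$ is the wavelength. Slow shortcuts have the opposite effect: they create arbitrarily many resonances, which persist at infinite observation time. The reduction of the HH equations to the kinematic model is assumed and not proved.
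\end{abstract}

\maketitle

\textbf{Noise can organize a sheet of resting neurons into concentric waves, provided it is neither too weak nor too strong. A few long-range connections are enough to spoil this order. Both effects are known from simulations, which leave open how good the order can be and how many connections are too many. Here these questions are answered for a medium described by its waves instead of its ionic currents. The quality of the pattern turns out to be set by one length, the mean distance between a neuron and the source that drives it. Noise shortens this length by creating sources, and shortcuts shorten it by copying them. If the shortcuts conduct slowly, the copies appear in separate generations, and each generation produces a resonance of its own.}

\section{Introduction}

An excitable unit driven by noise alone fires most regularly at an intermediate noise intensity \cite{PK}. The spatial counterpart of this coherence resonance is a peak of the structure function that is best resolved at intermediate noise. It was identified near pattern-forming instabilities by Carrillo et al.\ \cite{Carrillo}, and in excitable media by Perc \cite{Perc1}, who also found that small-world connections suppress it \cite{Perc2}. Sun, Perc, Lu, and Kurths \cite{Sun} demonstrated both effects numerically on a $128\times128$ lattice of HH neurons. There the peak weakens at a rewired fraction $q=0.0008$ and is essentially gone at $q=0.002$.

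Later simulations examined delayed coupling \cite{Wang} and found multiple spatial resonances on regular lattices \cite{Gu}. In media without noise, shortcuts are known to launch, sustain, or extinguish waves \cite{Sinha,Qian,Isele}. On the analytical side, a minimal model explains why an excitable medium has a preferred wavelength \cite{PM}. To our knowledge, however, neither the height and shape of the peak produced by noise-ignited waves nor its dependence on $q$ has been derived.

In this paper we derive them for a kinematic model of the waves seen in Ref.~\cite{Sun}. We show that the peak height is proportional to a coherence length $\xi$, which is given by one delay differential equation (Theorem~\ref{th:line}). We locate the resonance (Theorem~\ref{th:res}). We then prove that the largest value of $\xi$ over all noise levels and observation times is of order $\tau+q^{-1/2}$, where $\tau$ is the distance a wave covers while a signal crosses a shortcut. For the rewiring used in Ref.~\cite{Sun} and fast shortcuts, this value is asymptotically $(8q)^{-1/2}$ lattice spacings (Theorem~\ref{th:ceil}). Finally, we show that slow shortcuts generate resonances (Theorem~\ref{th:ladder}), so small-world topology does not by itself exclude the phenomenon. All theorems concern the kinematic model, and no simulations are reported.

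Several ingredients are classical. The geometry is that of Kolmogorov-Johnson-Mehl-Avrami growth \cite{KJMA}, whose correlation functions were obtained by Sekimoto \cite{Sekimoto}. The length $q^{-1/2}$ is the usual crossover length of planar small worlds \cite{NW}. The treatment of shortcuts as secondary sources, with a self-consistent equation for the covered fraction, is due to Moukarzel \cite{Moukarzel}, Aldous \cite{Aldous}, and Barbour and Reinert \cite{BR}. Proposition~\ref{pr:limit} adapts it to noise, delay, and degree-preserving rewiring. Our contribution is the spectral theory built on these ingredients.

Section II defines the model and takes its infinite-size limit. Section III derives the line shape and the resonance. Section IV treats fast and slow shortcuts, and Sec.~V gives a summary.

\section{Mathematical model}

The neurons of Ref.~\cite{Sun} start at rest, just below the onset of repetitive firing, and receive independent Gaussian noises of intensity $\sigma$. Their ordered state consists of circular waves of a definite wavelength. We keep these features and discard the ionic variables. The medium is a continuous torus of side $N$. Lengths are measured in lattice spacings, and the wave speed is one. There are three rules.

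(i) Noise ignites the medium at the points $(y,b)$ of a Poisson process of rate $\rho>0$ per unit area and time, with $b\ge0$. The rate increases with $\sigma$, and we use it as the noise level.

(ii) Excitation travels at unit speed in the plane and crosses a shortcut in a time $\tau>0$. If $d$ denotes the shortest travel time, a point $x$ is first excited at $T(x)=\min_{(y,b)}[b+d(y,x)]$.

(iii) From then on, $x$ fires periodically and follows the wave train that reached it first. At the observation time $t$ its potential relative to rest is
\begin{equation}
V(x)=U\big(k_0[t-T(x)]+\varphi\big)\,\mathbf 1\{T(x)\le t\},\qquad k_0=2\pi/\lambda .
\end{equation}
The spike shape $U(\phi)=\sum_m U_me^{im\phi}$ is any bounded real periodic function with $U_1\ne0$. The phase $\varphi$ is common to all sites and uniformly distributed. Averaging over it amounts to collecting snapshots over one firing cycle, with the ignited region held fixed.

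Shortcuts join \emph{hubs}, which are independent uniform points of density $n$. Let $\nu_j$ be the number of hubs that lie $j$ links away from a given hub, and put $A=\sum_{j\ge1}\nu_j$. We consider two wirings.
\begin{itemize}
\item \emph{Pairs.} Watts-Strogatz rewiring \cite{WS} creates $2qN^2$ unrelated shortcuts. We represent it by hubs joined in pairs, so that $n=4q$, $\nu_1=1$, and $A=1$.
\item \emph{Ring.} The degree-preserving procedure \cite{Szabo} used in Ref.~\cite{Sun} cuts a bond, links one of its ends to an end of a second cut bond, continues from the other end of that bond, and finally closes the chain. Each cut bond is thus a hub with two shortcuts, and all hubs form one ring. Here $n=2q$, $\nu_j=2$ for all $j$, and $A=\infty$. The time $\tau$ includes the detour around a cut bond.
\end{itemize}
The diffusive lattice corresponds to $n=0$. Averages $\langle\cdot\rangle$ are over the noise, the network, and $\varphi$. We use the marking theorem and the Mecke formula for Poisson processes \cite{LP}.

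\begin{proposition}\label{pr:limit}
As $N\to\infty$, the finite-dimensional distributions of $T$ converge to those of
$T(x)=\min[b+|x-y|]$, where the sources $(y,b)$ form a Poisson process on $\mathbb R^2\times[0,\infty)$ with intensity $dy\,\mu(db)$. Here $\mu([0,u])=\rho u+nG(u)$ and $\Pr(T>u)=e^{-\Lambda(u)}$, where $\Lambda$ is the unique solution of
\begin{equation}\label{eq:dde}
\Lambda''(u)=2\pi[\rho u+nG(u)],\qquad
G(u)=1-\exp\Big[-\sum_{j\ge1}\nu_j\Lambda(u-j\tau)\Big]
\end{equation}
with $\Lambda(u)=0$ for $u\le0$ and $\Lambda'(0)=0$.
\end{proposition}

\begin{proof}
Fix a time horizon $t'$. A path that arrives before $t'$ uses at most $t'/\tau$ links and covers a distance at most $t'$ between links. We therefore explore the discs of radius $t'$ around the observation points, the hubs in them, the hubs at most $t'/\tau$ links from these, the discs around the latter, and so on to depth $t'/\tau$. The expected number of discs is bounded uniformly in $N$. Positions and wiring are independent and uniform. Hence, with probability tending to one, no new disc meets an earlier one and no two explored stretches of the wiring meet. The explored region converges to a tree of planes, each carrying independent Poisson hubs and noise events.

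Consider a hub $y$ in the root plane. A path that leaves this plane at $y$ can return only at $y$ and gains nothing. So $y$ acts as a source born at $b_y=\min_h(T_h+j_h\tau)$. The minimum is over the hubs $h$ wired to $y$, $j_h$ is their link distance from $y$, and $T_h$ is the ignition time of $h$ computed without its own links. By the Mecke formula the $T_h$ are independent copies of $T(0)$. Thus the $b_y$ are independent with distribution function $G$, and the marking theorem gives the stated source process. Its void probability yields
\begin{equation}\label{eq:Lam}
\Lambda(u)=\pi\int_0^u(u-b)^2\mu(db),
\end{equation}
which is Eq.~(\ref{eq:dde}). This equation is solved uniquely in successive steps of length $\tau$.
\end{proof}

From now on we work in this limit and allow $t=\infty$. Let $\psi_\omega(x)=e^{i\omega T(x)}\mathbf 1\{T(x)\le t\}$, and let $\Gamma_\omega(r)$ be the covariance of this field at distance $r$. The average over $\varphi$ decouples the harmonics. For $k>0$ the circularly integrated structure function is therefore
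\begin{equation}\label{eq:p}
p(k)=\sum_m|U_m|^2p_{|m|k_0}(k),\qquad p_\omega(k)=k\int_0^\infty\Gamma_\omega(r)J_0(kr)\,r\,dr .
\end{equation}
It is normalized so that $p(k)\,dk$ is the power in a shell of width $dk$. At finite $t$, the spectra of finite systems converge weakly to it away from $k=0$, by Proposition~\ref{pr:limit} and L\'evy's continuity theorem.

Let $R$ be the distance from a point to the source that ignites it. The ignition time $u$ and the birth time $b=u-R$ of that source have joint law $2\pi(u-b)e^{-\Lambda(u)}\mu(db)\,du$. Consequently
\begin{align}
\xi:=\langle R\,\mathbf 1\{T\le t\}\rangle&=2\int_0^t\Lambda e^{-\Lambda}\,du,\label{eq:xi}\\
\Pr(R>r,\,T\le t)&=\int_0^t[\Lambda'(u-r)+r\Lambda''(u-r)]\,e^{-\Lambda(u)}du.\label{eq:tail}
\end{align}
We call $\xi$ the coherence length. To state uniform estimates we also need the scale
\begin{equation}
\ell=\min\{t,\ \rho^{-1/3},\ n^{-1/2}\}.
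\end{equation}
The letter $C$ denotes constants that may depend on $U$, on an upper bound $\tau_0$ for $\tau\sqrt n$, and on the number $K$ in Theorem~\ref{th:line}, but on nothing else. Note that $\Lambda$, $\Lambda'$, and $\Lambda''$ are nonnegative and nondecreasing.

\begin{lemma}\label{le:growth}
(a) For all parameters, $\xi\le7L$, where $L=\min\{\rho^{-1/3},\tau+n^{-1/2}\}$.
(b) In units where $\ell=1$, we have $\Lambda'\le C(1+\Lambda)^{2/3}$ and $\Pr(R>r,\,T\le t)\le Ce^{-r/C}$.
\end{lemma}

\begin{proof}
(a) Define $u_*$ by $\Lambda(u_*)=1$. Since $\Lambda\ge\pi\rho u^3/3$, we have $u_*<\rho^{-1/3}$. If $n>0$ and $\Lambda(u)=y\le1$, then $\Lambda''\ge2\pi n(1-e^{-y})\ge\pi ny$ after time $u+\tau$. Hence $\Lambda(u+\tau+n^{-1/2})\ge2y$. For either value of $L$ it follows that
\begin{equation}\label{eq:double}
\Lambda(u_*-jL)\le2^{-j}\quad(j=0,1,\dots),\qquad \Lambda'(u_*)\ge1/(2L),
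\end{equation}
where the second inequality uses convexity. The times before and after $u_*$ contribute at most $2L$ and $4L/e$ to the integral in Eq.~(\ref{eq:xi}). This proves (a).

(b) The bound $\Lambda\ge\pi\rho u^3/3$ gives $\rho u\le\rho^{2/3}\Lambda^{1/3}$, and $G\le1-e^{-A\Lambda}$. Integrating $(\Lambda'^2)'=2\Lambda''\Lambda'$, we get
\begin{equation}\label{eq:energy}
\Lambda'^2\le4\pi\big[\rho^{2/3}\Lambda^{4/3}+n\Phi_A(\Lambda)\big],\qquad
\Phi_A(y)=y-\frac{1-e^{-Ay}}{A},\quad\Phi_\infty(y)=y .
\end{equation}
As $\rho,n\le1$, the first claim follows. The second is trivial if $t=1$, because $R\le T$. Otherwise $\rho=1$ or $n=1$, so Eq.~(\ref{eq:double}) holds with $L$ replaced by $1+\tau_0$. Put $\epsilon=1/(4+4\tau_0)$. Then $e^{-\Lambda(u)}\le\min\{1,e^{-2\epsilon(u-u_*)}\}$. Also $\Lambda(u)\le Ce^{\epsilon(u-u_*)}$, by Eq.~(\ref{eq:double}) for $u\le u_*$ and by the first claim for $u\ge u_*$. The same bound holds for $\Lambda'(u)\le\Lambda(u+1)$ and $\Lambda''(u)\le\Lambda'(u+1)$. The integral in Eq.~(\ref{eq:tail}) is thus at most $C(1+r)e^{-\epsilon r}$.
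\end{proof}

\section{Spatial coherence resonance under diffusive coupling}

Weak noise leaves most of the medium at rest by time $t$. Strong noise divides it into domains too small to hold several waves. To make this picture quantitative we first compute the structure function, keeping $n$ arbitrary for use in Sec.~IV. Define
\begin{equation}\label{eq:g}
g(r)=\Big\langle\sqrt{(1-r/R)_+}\;\mathbf 1\{T\le t\}\Big\rangle,\qquad
\mathcal L(\kappa)=\frac1\pi\int_0^\infty g(r)\cos\kappa r\,dr .
\end{equation}
The function $g$ is nonnegative, nonincreasing, and at most one. Hence $\mathcal L$ has its strict maximum $\mathcal L(0)=2\xi/(3\pi)$ at the origin, and $|\mathcal L(\kappa)|\le1/(\pi|\kappa|)$.

\begin{theorem}\label{th:line}
Let $\tau\sqrt n\le\tau_0$ and $K\ge2$. For all $\rho$, $t$, and $k_0$, and for $k_0/2\le k\le Kk_0$,
\begin{equation}\label{eq:line}
\Big|p(k)-2\sum_{m\ge1}|U_m|^2\mathcal L(k-mk_0)\Big|\le C\ell\,(k_0\ell)^{-1/3}.
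\end{equation}
In particular,
\begin{equation}\label{eq:height}
p(k_0)=\frac{4|U_1|^2}{3\pi}\,\xi+O\big(\ell^{2/3}k_0^{-1/3}\big).
\end{equation}
Moreover, $p(k)\le Ck\ell^2$ for every $k>0$.
\end{theorem}

\begin{proof}
We use units where $\ell=1$.

\emph{Step 1: large distances.} Let $|x|=r$. Recompute $\psi_\omega(0)$ and $\psi_\omega(x)$ using only the sources within distance $r/2$ of the respective point. The two new variables are independent. Each agrees with the original unless $R>r/2$ and $T\le t$ at its point. By Lemma~\ref{le:growth},
\begin{equation}\label{eq:decay}
|\Gamma_\omega(r)|+g(r)\le Ce^{-r/C}.
\end{equation}
This proves $p(k)\le Ck$. It also proves Eqs.~(\ref{eq:line}) and (\ref{eq:height}) when $k_0\le1$, so assume $k_0>1$.

\emph{Step 2: the two-point law.} We have $\Pr(T(0)>s,T(x)>u)=e^{-M(s,u)}$. Here $M$ is the integral over $\mu(db)$ of the area of the union of two discs, one of radius $(s-b)_+$ about $0$ and one of radius $(u-b)_+$ about $x$. Since $|T(x)-T(0)|\le r$, we can write
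\[
T(0)=s=v-\delta,\qquad T(x)=u=v+\delta,\qquad \delta=\tfrac r2\cos\theta,\quad0\le\theta\le\pi .
\]
Let $S$ be the sum of the distances from a source to $0$ and to $x$. In elliptic coordinates the area element of each half-plane is $(S^2-r^2\cos^2\theta)\,dS\,d\theta/(4\sqrt{S^2-r^2})$. A source born at $b$ that reaches the two points at the times $s$ and $u$ has $S=2(v-b)$. Such sources therefore have intensity $(w_0+w_1\sin^2\theta)\,dv\,d\theta$, where
\[
w_0(v)=\int_{S>r}\sqrt{S^2-r^2}\,\mu(db),\qquad
w_1(v)=\int_{S>r}\frac{r^2\,\mu(db)}{\sqrt{S^2-r^2}} .
\]
The two points may instead be ignited by different sources. Such pairs have intensity $M_sM_u\,ds\,du$, where subscripts denote partial derivatives and $ds\,du=r\sin\theta\,dv\,d\theta$. In both cases no other source may arrive earlier, which has probability $e^{-M}$.

By symmetry it suffices to consider $\theta\le\pi/2$. On the event that both points are ignited by time $t$, the angle $\theta$ has density
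\begin{equation}\label{eq:h}
h(\theta)=H_0+H_1\sin^2\theta+H_2\,r\sin\theta,\qquad
(H_0,H_1,H_2)=\int(w_0,w_1,M_sM_u)\,Q\,dv,
\end{equation}
with $Q=e^{-M}\mathbf 1\{v+\delta\le t\}$. At $\theta=0$ the first disc lies inside the second, so $M=\Lambda(u)$. Also $w_0(u-r/2)=2\int_{R>r}\sqrt{R(R-r)}\,\mu(db)$ with $R=u-b$. Comparison with Eq.~(\ref{eq:g}) gives $\pi h(0)=g(r)$.

\emph{Step 3: the oscillatory integral.} We claim that, for $\omega\ge1$,
\begin{equation}\label{eq:osc}
|\Gamma_\omega(r)-g(r)J_0(\omega r)|\le C(1+r)^2/\omega .
\end{equation}
First we show that $M_s$, $M_u$, and $Q$ are monotone in $\delta\in[0,r/2]$ at fixed $v$. The derivatives $M_s$ and $M_u$ are $\mu$-integrals of the lengths of the two boundary arcs of the union of discs. If $S\le r$, the arcs are full circles. If $S>r$, the circles meet at a point $P$ on the ellipse with foci $0,x$ and major axis $S$. The arc lengths are then $2(s-b)(\pi-\alpha_0)$ and $2(u-b)(\pi-\alpha_1)$, where $\alpha_0$ and $\alpha_1$ are the angles of the triangle $(0,x,P)$ at $0$ and at $x$. As $\delta$ grows, $P$ slides toward the vertex next to $0$, so $\alpha_0$ grows and $\alpha_1$ shrinks. In both cases $M_s$ decreases and $M_u$ increases. They are equal at $\delta=0$, so $M$ increases and $Q$ decreases.

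Directly from the definitions,
\[
Q\le e^{-\Lambda(v)},\quad M_s\le\Lambda'(v),\quad M_u\le\Lambda'(v+r/2),\quad
\pi w_0\le\Lambda',\quad w_1\le\tfrac r2w_0' .
\]
By Lemma~\ref{le:growth}(b), $(1+\Lambda)^{1/3}$ is Lipschitz with constant $C$. Hence $\Lambda'(v+r/2)\le C(1+r)^2(1+\Lambda(v))^{2/3}$, and
\[
B:=\int_0^\infty\Lambda'(v)\Lambda'(v+r/2)e^{-\Lambda(v)}dv\le C(1+r)^2,\qquad \sup\Lambda'e^{-\Lambda}\le C.
\]
Let $\|f\|$ be the supremum of $|f|$ plus its total variation on $[0,\pi/2]$. This norm is submultiplicative, and $\|f\|\le2\sup f$ for monotone $f\ge0$. Therefore $\|H_2\|\le8B$ and
\[
\|H_1\|\le r\int w_0'e^{-\Lambda}dv=r\int w_0\Lambda'e^{-\Lambda}dv\le rB .
\]
The function $H_0$ is Lipschitz in $\delta$ with constant at most $B+\sup w_0e^{-\Lambda}$. Since $1-\cos\theta\le\sin^2\theta$, the quotient $[H_0(\theta)-H_0(0)]/\sin\theta$ and its derivative are bounded by $Cr(1+r)^2$. Altogether, $h(\theta)=h(0)+f(\theta)\sin\theta$ with $\|f\|\le Cr(1+r)^2$. One integration by parts now gives
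\[
\langle\psi_\omega(x)\bar\psi_\omega(0)\rangle
=2\int_0^{\pi/2}h(\theta)\cos(\omega r\cos\theta)\,d\theta
=g(r)J_0(\omega r)+O\Big(\frac{\|f\|}{\omega r}\Big).
\]
Finally, the density $\Lambda'e^{-\Lambda}$ of $T$ has total variation at most $2\int\Lambda'^2e^{-\Lambda}du\le C$. So $|\langle\psi_\omega\rangle|\le C/\omega$, and Eq.~(\ref{eq:osc}) follows.

\emph{Step 4: the Hankel transform.} Let $\omega=mk_0$ with $m\ge1$. The left side of Eq.~(\ref{eq:osc}) also obeys the bound (\ref{eq:decay}). A weighted geometric mean of the two bounds shows that it is at most $C\omega^{-5/6}e^{-r/C}$. Because $|J_0(z)|\le z^{-1/2}$, replacing $\Gamma_\omega$ by $g(r)J_0(\omega r)$ changes $p_\omega(k)$ by at most $Ck^{1/2}\omega^{-5/6}\le Ck_0^{-1/3}$.

The standard estimate $\sqrt z\,J_0(z)=\sqrt{2/\pi}\cos(z-\pi/4)+O(1/(1+z))$ gives
\[
krJ_0(kr)J_0(\omega r)=\frac1\pi\sqrt{\frac k\omega}\,\big[\cos(k-\omega)r+\sin(k+\omega)r\big]+O\Big(\frac1{1+k_0r}\Big).
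\]
Integrate this against $g$. The remainder contributes $O(k_0^{-1/2})$. The sine contributes $O(k_0^{-1})$, since $g$ is monotone. The cosine gives $\sqrt{k/\omega}\,\mathcal L(k-\omega)$, which equals $\mathcal L(k-\omega)+O(1/\omega)$ because $|\mathcal L(\kappa)|\le1/(\pi|\kappa|)$.

For $m=0$, the covariance $\Gamma_0(r)=e^{-M(t,t)}-e^{-2\Lambda(t)}$ is nonincreasing in $r$. Hence $p_0(k)=\int rJ_1(kr)\,|d\Gamma_0(r)|=O(k^{-1/2})$ by Eq.~(\ref{eq:decay}). Summing with the weights $|U_m|^2$ proves Eq.~(\ref{eq:line}). At $k=k_0$ the terms with $m\ge2$ total $O(1/k_0)$, which gives Eq.~(\ref{eq:height}).
\end{proof}

The spectrum thus consists of a line at $k_0$ and its harmonics, as observed in Ref.~\cite{Sun}, and all lines have the same profile. That work measures the signal-to-noise ratio (SNR), the peak height divided by the level on either side of the peak. Our model has no subthreshold fluctuations. If they are added as an independent flat background $p_b$, and the side levels are read at $k_0\pm k_0/2$, Theorem~\ref{th:line} gives
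\[
\mathrm{SNR}\to1+\frac{4|U_1|^2}{3\pi p_b}\,\xi\qquad(k_0\to\infty).
\]
It therefore remains to study $\xi$. For $d>0$ put
\begin{equation}
\Xi_d(a)=2\int_0^1ay^de^{-ay^d}dy=\frac2d\,a^{-1/d}\int_0^ay^{1/d}e^{-y}dy .
\end{equation}

\begin{theorem}\label{th:res}
Each $\Xi_d$ tends to zero as $a\to0$ and as $a\to\infty$. It has exactly one critical point $a_d$, where it equals $2a_de^{-a_d}$. For $n=0$ and $t<\infty$, uniformly in $\rho$,
\begin{equation}\label{eq:res}
\frac{p(k_0)}t=\frac{4|U_1|^2}{3\pi}\,\Xi_3\Big(\frac{\pi\rho t^3}3\Big)+O\big((k_0t)^{-1/3}\big).
\end{equation}
Thus, as $k_0t\to\infty$, the optimal noise level is asymptotic to $\rho_*=3a_3/(\pi t^3)$.
\end{theorem}

\begin{proof}
The two limits follow by dominated convergence. The derivative $\Xi_d'$ has the sign of
\[
D(a)=d\,a^{1+1/d}e^{-a}-\int_0^ay^{1/d}e^{-y}dy .
\]
We have $D(0)=0$, $D(\infty)<0$, and $D'(a)=d(1-a)a^{1/d}e^{-a}$. So $D$ has exactly one positive zero $a_d$, and $D(a_d)=0$ gives the stated value. For $n=0$, Eq.~(\ref{eq:dde}) yields $\Lambda=\pi\rho u^3/3$. Hence $\xi=t\,\Xi_3(\pi\rho t^3/3)$, and Eq.~(\ref{eq:res}) follows from Eq.~(\ref{eq:height}) with $\ell\le t$.
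\end{proof}

The equation for $a_3$ can be written as $\sum_{j\ge0}a^j/[\frac43\cdot\frac73\cdots(\frac43+j)]=3$. It gives $a_3\approx2.63$ and a maximal coherence length of about $0.378\,t$. The optimum occurs when a fraction $1-e^{-a_3}\approx0.93$ of the medium has been ignited, whatever the spike shape. For an activated rate $\rho=\rho_0e^{-E/\sigma^2}$, the optimal intensity is $\sigma_*^2=E/\ln(\rho_0/\rho_*)$.

The mechanism can be read from Eq.~(\ref{eq:g}). The line is built by pairs of points on a common ray from a source, and the square root accounts for the different curvatures of the front at the two points. More noise increases the number of ignited points but shortens the rays. The balance depends on the observation time. At $t=\infty$ only the second effect is left, so $\xi\propto\rho^{-1/3}$ and the diffusive medium has no resonance.

\section{Decoherence and new resonances under small-world coupling}

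At finite $t$, the length $\xi$ has a maximum at intermediate noise for every $n$. Indeed, $\xi\to0$ as $\rho\to\infty$ by Lemma~\ref{le:growth}(a). Also $\xi\to0$ as $\rho\to0$, because solving Eq.~(\ref{eq:dde}) step by step gives $\Lambda(t)=O(\rho)$. What shortcuts change is the height of this maximum. Without them it grows without bound as $t$ increases. For $n>0$, define
\begin{equation}
\xi_{\max}=\sup_{\rho,\,t}\xi,\qquad
c_A=\frac1{\sqrt\pi}\int_0^\infty\frac{ye^{-y}}{\sqrt{\Phi_A(y)}}\,dy ,
\end{equation}
with $\Phi_A$ from Eq.~(\ref{eq:energy}). For the ring $c_\infty=1/2$, and for pairs $c_1\approx0.93$.

\begin{theorem}\label{th:ceil}
For both wirings and all $n,\tau>0$,
\begin{equation}\label{eq:two}
\max\{c_An^{-1/2},\ 0.37\,\tau\}\le\xi_{\max}\le7(\tau+n^{-1/2}).
\end{equation}
As $\tau\sqrt n\to0$,
\begin{equation}\label{eq:sharp}
\sqrt n\,\xi_{\max}\to c_A .
\end{equation}
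Moreover, $\liminf\sqrt n\,\xi\ge c_A$ along every sequence of parameters with $\rho n^{-3/2}\to0$ and $\Lambda(t)\to\infty$.
\end{theorem}

\begin{proof}
Rescale so that $n=1$, and regard $\Lambda'$ as a function of $y=\Lambda$. Then
\begin{equation}\label{eq:xiy}
\xi=2\int_0^{\Lambda(t)}\frac{ye^{-y}}{\Lambda'}\,dy .
\end{equation}
Equation (\ref{eq:energy}) and Fatou's lemma prove the last assertion, and hence $\xi_{\max}\ge c_A$. No signal crosses a shortcut before time $\tau$, so Theorem~\ref{th:res} with $t=\tau$ gives $\xi_{\max}\ge0.37\,\tau$. The upper bound in Eq.~(\ref{eq:two}) is Lemma~\ref{le:growth}(a).

For Eq.~(\ref{eq:sharp}), fix an integer $j\ge1$ and put $\beta=\nu_1+\dots+\nu_j$. Since $\Lambda$ is increasing and convex,
\[
G(u)\ge1-e^{-\beta\Lambda(u-j\tau)}\ge1-e^{-\beta\Lambda(u)}-\beta j\tau\Lambda'(u).
\]
Insert this in Eq.~(\ref{eq:dde}), drop the noise term, multiply by $2\Lambda'$, and integrate. Using $\int\Lambda'\,d\Lambda\le\Lambda\Lambda'$, we get $\Lambda'^2+4\pi\beta j\tau\Lambda\Lambda'\ge4\pi\Phi_\beta(\Lambda)$. Therefore, for every $\rho$,
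\begin{equation}\label{eq:lower}
\Lambda'\ge2\sqrt{\pi\Phi_\beta(y)}-2\pi\beta j\tau y .
\end{equation}
For $y\le1$ we have $\Phi_\beta(y)\ge\Phi_1(y)\ge y^2/3$. For small $\tau$, Eq.~(\ref{eq:lower}) and the monotonicity of $\Lambda'$ then give $\Lambda'\ge\min\{y,1\}$. The integrand in Eq.~(\ref{eq:xiy}) is thus dominated by $(1+y)e^{-y}$, independently of $\rho$ and $t$. Dominated convergence yields $\limsup_{\tau\to0}\xi_{\max}\le c_\beta$. Finally, $c_\beta\to c_A$ as $j\to\infty$.
\end{proof}

The uniformity in Theorem~\ref{th:line} lets us optimize the structure function itself.

\begin{corollary}\label{co:q}
As $q\tau^2\to0$ and $q\lambda^2\to0$,
\begin{equation}\label{eq:law}
\sup_{\rho,\,t}p(k_0)\sim\frac{4|U_1|^2}{3\pi}\times
\begin{cases}(8q)^{-1/2}&\text{(ring)},\\[2pt] \tfrac12c_1\,q^{-1/2}&\text{(pairs)}.\end{cases}
\end{equation}
Whenever $\tau\sqrt n\le\tau_0$, the total power in $0<k\le Kk_0$ is at most $C/(q\lambda^2)$, for every noise level and observation time.
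\end{corollary}

\begin{proof}
Since $\ell\le n^{-1/2}$, the error in Eq.~(\ref{eq:height}) is at most $Cn^{-1/2}(n\lambda^2)^{1/6}$. Now apply Eq.~(\ref{eq:sharp}) with $n=2q$ or $n=4q$. For the second statement, integrate $p(k)\le Ck/n$.
\end{proof}

Decoherence is therefore a crossover at $q$ of order $\lambda^{-2}$. Well below it, the best line has a height of order $q^{-1/2}$. Well above it, no choice of noise puts appreciable power near the spatial frequency of the waves. This last conclusion uses only Step 1 of the proof of Theorem~\ref{th:line}. It remains true if $V(x)$ is any bounded function of the relative position and birth time of the source that ignites $x$, which allows, for example, a drifting phase or wavelength.

For the three networks displayed in Ref.~\cite{Sun}, with $q=0.0001$, $0.0008$, and $0.002$, the length $(8q)^{-1/2}$ equals about $35$, $12.5$, and $8$ lattice spacings. These are leading-order values without adjustable parameters. They are consistent with the reported passage from visible rings to none.

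Equation (\ref{eq:two}) also shows that slow shortcuts permit long coherence lengths, however many of them there are. In that regime they produce resonances that do not rely on a finite observation time.

\begin{theorem}\label{th:ladder}
Let $t=\infty$ and $\eta=2\pi\nu_1n\tau^2$. Fix an integer $j\ge0$ and set
\begin{equation}\label{eq:rhoj}
\rho=\frac{(2j+3)!\,a}{2\pi\tau^3\eta^{\,j}} .
\end{equation}
As $\eta\to\infty$, $\xi/\tau\to\Xi_{2j+3}(a)$, locally uniformly in $a>0$. Consequently, for any $J$ and all sufficiently large $n\tau^2$, the function $\rho\mapsto\xi$ has at least $J$ local maxima. For $j<J$, one of them lies at $a=a_{2j+3}+o(1)$ in Eq.~(\ref{eq:rhoj}).
\end{theorem}

\begin{proof}
Take $\tau=1$, so that $\Lambda''=2\pi\rho u+\eta G/\nu_1$. All limits below are locally uniform in $a$. We claim that, for $0\le i\le j$,
\begin{equation}\label{eq:ind}
\eta^{\,j-i}\Lambda(u)\to a\,\frac{(2j+3)!}{(2i+3)!}\,(u-i)_+^{2i+3}\quad\text{uniformly on }[0,i+1].
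\end{equation}
For $i=0$ this is an identity. Suppose it holds for some $i<j$, and let $u\le i+2$. The exponent in $G(u)$ tends to zero. Its terms with two or more links have arguments at most $i$, where the limit in Eq.~(\ref{eq:ind}) vanishes. The noise term contributes $O(\eta^{-i-1})$ to $\eta^{\,j-i-1}\Lambda''$. Hence $\eta^{\,j-i-1}\Lambda''(u)$ converges uniformly to the right side of Eq.~(\ref{eq:ind}) evaluated at $u-1$. Integrating twice proves the claim for $i+1$.

With $i=j$ we obtain $2\int_0^{j+1}\Lambda e^{-\Lambda}du\to\Xi_{2j+3}(a)$. For fixed $\epsilon\in(0,1)$, the quantity $G(j+1+\epsilon)\ge1-e^{-\Lambda(j+\epsilon)}$ stays bounded away from zero. So $\Lambda'(j+1+2\epsilon)\to\infty$, and
\[
\int_{j+1}^\infty\Lambda e^{-\Lambda}du\le2\epsilon+\frac1{\Lambda'(j+1+2\epsilon)}\to2\epsilon .
\]
Letting $\epsilon\to0$ proves the convergence. Now take a small interval of $a$ around $a_{2j+3}$. By Theorem~\ref{th:res}, for large $\eta$ the continuous function $\xi$ is larger at $a_{2j+3}$ than at both endpoints, so it has a local maximum inside. The corresponding intervals of $\rho$ for $j=0,\dots,J-1$ are disjoint when $\eta$ is large.
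\end{proof}

By Eq.~(\ref{eq:height}), these separated peaks also appear in $p(k_0)$ once $\lambda$ is small enough at the given $n$ and $\tau$. Consecutive optimal noise rates differ by a factor of order $q\tau^2$.

The two regimes have a common explanation. Earlier work attributed decoherence to the loss of a definite path length \cite{Perc2,Sun}. In the present model the wavelength survives, and it is the rays that are cut short. With fast shortcuts, a hub can become a source as soon as its partners fire. Lowering the noise then postpones the ignition of the medium without enlarging its domains beyond the hub spacing. By the last part of Theorem~\ref{th:ceil}, all weak noises that ignite nearly the whole medium give asymptotically the same height, so the resonance flattens into a plateau. With slow shortcuts, the sources appear in generations separated by $\tau$. Coherence peaks whenever one generation almost fills the medium just before the next one arrives. The $j$th maximum in Theorem~\ref{th:ladder} belongs to the sources that lie $j$ shortcuts away from a noise event. This mechanism requires shortcuts, and so differs from that of the multiple resonances seen on regular lattices \cite{Gu}.

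\section{Summary}

We have derived the structure function of noise-ignited wave trains on diffusive and small-world networks. Its lines have the profile (\ref{eq:g}), and their height is proportional to the mean distance $\xi$ from a neuron to its source. On the diffusive medium this gives a spatial coherence resonance with a unique optimal noise level. On small-world networks the best attainable $\xi$ is of order $\tau+q^{-1/2}$. Fast shortcuts impose the sharp ceiling (\ref{eq:law}) and remove the line when $q\lambda^2$ is large. Slow shortcuts produce arbitrarily many permanent resonances. Within the model, the two numerical observations of Ref.~\cite{Sun} are thus replaced by laws that cover all noise levels, observation times, and spike shapes.

We have not derived rules (i)--(iii) from the HH equations. The rules assume persistent sources, reliable shortcuts, and fronts of constant speed. They leave out spiral waves born in the refractory wake of a front, which can dominate at long times \cite{Sinha}, and the results are for large networks. Three predictions could test the description in conductance-based simulations or in neuronal cultures: the $q^{-1/2}$ law for the optimal peak height, the drift of the optimal noise with observation time, and the splitting of the resonance under long conduction delays. If they hold, the capacity of neural tissue to carry ordered waves depends on the delays of its long-range connections as well as on their number.

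\end{document}
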